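\documentclass{article}

\usepackage{enumerate}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Cheng's maximal diameter theorem for Ollivier curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture that every regular Bonnet--Myers sharp graph is self-centered.
This completes the classification of regular graphs with maximal diameter under a positive Ollivier curvature bound.
For the non-normalized curvature, regularity is a consequence and need not be assumed.
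More generally, we classify the graphs in which a single vertex has maximal mean distance.
The proof reads optimal transport plans as 2-cells and uses these cells to build coordinates around one vertex.
\end{abstract}

\tableofcontents

\section{Introduction}

On a Riemannian manifold, one pair of points attaining the Bonnet--Myers bound is enough to force a round sphere \cite{Cheng}. On graphs, the corresponding classification has so far required such a pair through every vertex. Here we show that one pair is enough on graphs as well.

Let $G$ be a finite connected graph with vertex set $V$, path distance $d$, and Laplacian $\Delta \varphi(x)=\sum_{y\sim x}(\varphi(y)-\varphi(x))$. Following \cite{MW}, the \emph{Ollivier curvature} of an edge $x\sim y$ is
\begin{equation}\label{eq:kappa}
\kappa(x,y):=\inf\big\{\Delta\varphi(x)-\Delta\varphi(y) : \varphi \mbox{ is 1-Lipschitz and } \varphi(y)-\varphi(x)=1\big\}.
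\end{equation}
On a $D$-regular graph, this is $D$ times the Lin--Lu--Yau curvature. If $\kappa\geq K>0$ and the maximal degree is $D$, then
\[
\diam(G)\leq \frac{2D}{K}.
\]
A regular graph attaining this bound is called \emph{Bonnet--Myers sharp}. Cushing, Kamtue, Koolen, Liu, M\"unch and Peyerimhoff \cite{CKKLMP} classified these graphs under the additional hypothesis that $G$ is \emph{self-centered}, meaning that every vertex is at distance $\diam(G)$ from some other vertex. It has been conjectured that this hypothesis can be dropped, see \cite{Kamtue}. Our first theorem proves the conjecture, and drops regularity too.

\begin{theorem}\label{thm:introDiam}
Let $G$ be a finite connected graph with maximal degree $D\geq 1$ and $\kappa\geq K>0$. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $\diam(G)=2D/K$.
\item $G$ is regular and self-centered, and $\diam(G)=2D/K$.
\item $G$ is a Cartesian product of one or more of the graphs below, all with the same value of $K$.
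\end{enumerate}
\begin{center}
\begin{tabular}{lccc}
graph & degree & diameter & $K$\\ \hline
single edge & $1$ & $1$ & $2$\\
cocktail party graph on $2n$ vertices, $n\geq 3$ & $2n-2$ & $2$ & $2n-2$\\
Johnson graph $J(2n,n)$, $n\geq 3$ & $n^2$ & $n$ & $2n$\\
halved $2n$-cube, $n\geq 3$ & $n(2n-1)$ & $n$ & $4n-2$\\
Gosset graph & $27$ & $3$ & $18$
\end{tabular}
\end{center}
\end{theorem}

The proof is in Section~\ref{sec:diameter}. It uses the second endpoint of the diameter very little, and this leads to a more general result. The \emph{mean distance} from a vertex $p$ satisfies
\[
\mu(p):=\frac 1{|V|}\sum_{z\in V} d(p,z)\leq \frac DK,
\]
with equality at both endpoints of a shortest path of length $2D/K$. M\"unch \cite{Reflective} classified the graphs with equality at all vertices. We show that equality at one vertex suffices.

\begin{theorem}\label{thm:introMean}
Let $G$ be a finite connected graph with maximal degree $D\geq 1$ and $\kappa\geq K>0$. Then the following are equivalent.
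\begin{enumerate}[(i)]
\item $\mu(p)=D/K$ for some vertex $p$.
\item $G$ is regular, and $\mu(p)=D/K$ for every vertex $p$.
\item $G$ is a Cartesian product of one or more graphs of curvature $K$, each of which is a cocktail party graph, a Johnson graph, a halved cube, the Schl\"afli graph or the Gosset graph.
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec:mean}. In both theorems, the new implication is $(i)\Rightarrow(ii)$. The equivalence of $(ii)$ and $(iii)$ is quoted from \cite{CKKLMP} and \cite{Reflective} respectively.

Our starting point is the idea of Jost and M\"unch \cite{JM} that a transport plan at an edge is a choice of weights for the 2-cells through this edge, and that Ollivier curvature is the largest Forman curvature obtainable in this way. If $\mu(p)=D/K$, then the optimal 2-cells are aligned with the distance from $p$ (Section~\ref{sec:cells}). A priori, they can contain pentagons, and the choices at different edges need not fit together. We rule this out sphere by sphere. Using the squares, we propagate the edges at $p$ outwards and integrate them to coordinate functions, and a count of triangles shows that this is consistent (Section~\ref{sec:charts}). The coordinates bound the distances from the neighbors of $p$ from below, so these neighbors have maximal mean distance too. In the end, a single cell complex is optimal at all edges at once (Corollary~\ref{cor:Forman}).

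We allow vertex weights throughout. This also gives a result for the Lin--Lu--Yau curvature of irregular graphs (Corollary~\ref{cor:LLY}).

\subsection{Background}

The diameter bound is due to Ollivier \cite{Ollivier}. It was transferred to the limit of lazy random walks by Lin, Lu and Yau \cite{LLY}, to general graph Laplacians in \cite{MW}, and to weighted Forman curvature in \cite{JM}, extending the Myers theorem of \cite{Forman}. For Bakry--\'Emery curvature, the equality case is known: among unweighted graphs, only hypercubes attain the bound \cite{LMP}.

For Ollivier curvature, the equality case was first studied in \cite{CKKLMP}. Without self-centeredness, that article covers diameter at most two and diameter equal to the degree. Kamtue \cite{Kamtue} then settled diameter three. To our knowledge, the conjecture was open in general for every larger diameter. Recently, Brooks, Johnson, Linz, Liu, Lu and Vaughn \cite{Brooks} showed that positively curved $D$-regular graphs have diameter at most $2D-2$, which excludes equality for $K=1$. For the normalized Laplacian on irregular graphs, there are many more extremal examples \cite{CS,LiLu}, so some condition on the degrees is needed in that setting.

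Several ingredients of our proof have predecessors. The relation between curvature, triangles and perfect matchings at an edge, and the formula for the Laplacian of the distance from an endpoint of a diameter, are used in \cite{CKKLMP}. Our coordinates are modeled on the root representations by which Terwilliger and Neumaier characterized the same families among distance-regular graphs, see \cite[Chapters~3 and~4]{BCN}. Labeling a graph level by level from one vertex goes back at least to Maurer's work on matroid basis graphs \cite{Maurer}. These characterizations assume a local structure at every vertex. Here it has to be derived, since all we know away from $p$ is an inequality for the curvature.

\section{Curvature and 2-cells}\label{sec:cells}

Let $G$ be a finite connected simple graph with at least two vertices. We write $S_k(x)$ and $B_k(x)$ for spheres and balls, and $t(x,y)$ for the number of common neighbors of $x\sim y$. All edges have weight one. The vertices carry a weight $m:V\to(0,1]$ with $\max m=1$. We put
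\[
\Delta\varphi(x):=\frac1{m(x)}\sum_{y\sim x}(\varphi(y)-\varphi(x)),\qquad
D:=\max_{x\in V}\frac{\deg(x)}{m(x)},\qquad
\mu(p):=\frac{\sum_z m(z)\,d(p,z)}{\sum_z m(z)},
\]
and define $\kappa$ by \eqref{eq:kappa}. The introduction is the case $m\equiv 1$. Unless stated otherwise, we assume $\kappa\geq K>0$ on all edges.

\subsection{Laplacian comparison and poles}

The next lemma is known, see \cite{MW,Reflective}. We include the short proof.

\begin{lemma}\label{lem:comparison}
Let $p,q\in V$.
\begin{enumerate}[(i)]
\item We have $\mu(p)\leq D/K$, with equality if and only if $\Delta d(p,\cdot)=D-Kd(p,\cdot)$ on $V$.
\item We have $d(p,q)\leq 2D/K$, and equality implies $\mu(p)=\mu(q)=D/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $d(p,\cdot)$ is admissible in \eqref{eq:kappa} for every edge of a shortest path starting at $p$, and its Laplacian at $p$ is at most $D$. Hence $\Delta d(p,\cdot)\leq D-Kd(p,\cdot)$. The left hand side has mean zero with respect to $m$, which gives $(i)$. Averaging $d(p,q)\leq d(p,z)+d(q,z)$ over $z$ gives $(ii)$.
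\end{proof}

\begin{definition}
A vertex $p$ is a \emph{pole} if $\mu(p)=D/K$ and $m(p)=1$. A vertex $x$ is \emph{full} if $m(x)=1$ and $\deg(x)=D$.
\end{definition}

If $x$ is full and $y\sim x$, then $\varphi=-d(y,\cdot)$ satisfies $\Delta\varphi(x)=t(x,y)+2-D$ and $\Delta\varphi(y)\geq -D$. Therefore,
\begin{equation}\label{eq:triangles}
t(x,y)\geq K-2\qquad\mbox{whenever $x$ is full and $y\sim x$.}
\end{equation}

Until the end of Section~\ref{sec:charts}, we fix a pole $p$ and call $f:=d(p,\cdot)$ the \emph{level}. As $\Delta f(p)=D$, the pole is full. We split the neighbors of a vertex $z$ into the \emph{lower}, \emph{horizontal} and \emph{upper} neighbors $N_-(z)$, $N_0(z)$ and $N_+(z)$, which have level $f(z)-1$, $f(z)$ and $f(z)+1$. A \emph{vertical edge} is a pair $(x,y)$ with $y\in N_+(x)$. From $|N_+(z)|-|N_-(z)|=m(z)(D-Kf(z))$, we get
\begin{equation}\label{eq:budget}
2|N_-(z)|+|N_0(z)| = m(z)Kf(z)-\big(m(z)D-\deg(z)\big)\leq Kf(z).
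\end{equation}
For $z\neq p$, equality holds in \eqref{eq:budget} if and only if $z$ is full.

\subsection{Optimal 2-cells at a vertical edge}

Let $x\sim y$, and let $\rho:(S_1(x)\setminus\{y\})\times(S_1(y)\setminus\{x\})\to[0,\infty)$ be arbitrary. We set
\[
A(u):=\frac1{m(x)}-\sum_{u'}\rho(u,u'),\qquad B(u'):=\frac1{m(y)}-\sum_{u}\rho(u,u')
\]
and
\begin{equation}\label{eq:Frho}
F_\rho:=\frac1{m(x)}+\frac1{m(y)}+\sum_{u,u'}\rho(u,u')\big(1-d(u,u')\big)-\sum_u|A(u)|-\sum_{u'}|B(u')|.
\end{equation}
In \cite[Section~6.1]{JM}, the number $\rho(u,u')$ is interpreted as the weight of a 2-cell attached along a shortest cycle through $u,x,y,u'$, and $F_\rho$ as the resulting Forman curvature. The cell is a triangle if $u=u'$ and a square if $u\sim u'$. We use the following form of the coincidence of Forman and Ollivier curvature.

\begin{theorem}[{\cite[Theorem~5.2]{JM}}]\label{thm:JM}
For every edge $x\sim y$, we have $\kappa(x,y)=\max_\rho F_\rho$.
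\end{theorem}

The maximum is attained because the problem is a bounded linear program. At a vertical edge, a maximizer has to contain many squares.

\begin{theorem}\label{thm:cells}
Let $(x,y)$ be a vertical edge and let $x$ be full.
\begin{enumerate}[(i)]
\item Every vertex of $N_-(y)\setminus B_1(x)$ has a neighbor in $N_-(x)$, and $|N_-(y)\setminus B_1(x)|\leq |N_-(x)|$.
\item If also $y$ is full and $t(x,y)=K-2$, then there is a bijection
\[
\sigma_{xy}:S_1(x)\setminus B_1(y)\to S_1(y)\setminus B_1(x)
\]
with $\sigma_{xy}(u)\sim u$ and $f(\sigma_{xy}(u))=f(u)+1$ for all $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\rho$ be a maximizer. Inserting the definitions of $A$ and $B$ into $\Delta f(x)$ and $\Delta f(y)$ gives
\begin{align*}
\Delta f(x)-\Delta f(y)-F_\rho
={}&\sum_{u,u'}\rho(u,u')\big(d(u,u')-f(u')+f(u)\big)\\
&+\sum_u\Big(|A(u)|+A(u)\big(f(u)-f(x)\big)\Big)
+\sum_{u'}\Big(|B(u')|-B(u')\big(f(u')-f(y)\big)\Big).
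\end{align*}
The left hand side equals $K-\kappa(x,y)\leq 0$, and each term on the right is non-negative. So $F_\rho=K$ and all terms vanish. In particular,
\begin{equation}\label{eq:aligned}
f(u')-f(u)=d(u,u')\qquad\mbox{whenever }\rho(u,u')>0,
\end{equation}
and
\begin{equation}\label{eq:signs}
A\geq0 \mbox{ on } N_-(x),\qquad A=0 \mbox{ on } N_0(x),\qquad B\leq0 \mbox{ on } N_-(y)\setminus\{x\},\qquad B=0 \mbox{ on } N_0(y).
\end{equation}

We start with $(i)$. Let $u'\in N_-(y)\setminus B_1(x)$. If $\rho(u,u')>0$, then $u\neq u'$, so \eqref{eq:aligned} forces $u\in N_-(x)$ and $u\sim u'$. By \eqref{eq:signs}, we have $\sum_u\rho(u,u')\geq 1/m(y)\geq 1$, while $\sum_{u''}\rho(u,u'')\leq 1$ for every $u\in N_-(x)$. Both claims of $(i)$ follow.

We turn to $(ii)$. A common neighbor $u$ of $x$ and $y$ lies in $N_0(x)$ or in $N_0(y)$, so $\rho(u,u)\leq1$ by \eqref{eq:signs}. Hence \eqref{eq:Frho} yields
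\[
K=F_\rho\leq 2+\sum_u\rho(u,u)\leq 2+t(x,y)=K.
\]
Equality means that $A=B=0$, that $\rho(u,u)=1$ for all common neighbors, and that $d(u,u')\leq1$ on the support of $\rho$. So the restriction of $\rho$ to $(S_1(x)\setminus B_1(y))\times(S_1(y)\setminus B_1(x))$ has all row and column sums equal to one. By Birkhoff's theorem, its support contains a bijection, and this has the stated properties by \eqref{eq:aligned}.
\end{proof}

\section{Coordinates around a pole}\label{sec:charts}

The coordinates will be indexed by $\Lambda:=S_1(p)$. For $v\in\Lambda$, we have $N_-(v)=\{p\}$ and $|N_0(v)|=t(p,v)$. Comparing \eqref{eq:triangles} with \eqref{eq:budget} shows that $v$ is full and has exactly $K-2$ neighbors in $\Lambda$. We define $\beta_v:\Lambda\to\{0,1,2\}$ by
\[
\beta_v(u):=2-d(u,v),\qquad\mbox{so that}\qquad \sum_{u\in\Lambda}\beta_v(u)=K.
\]
We call $u,v\in\Lambda$ \emph{orthogonal}, written $u\perp v$, if $\beta_v(u)=0$, that is, if they are distinct and not adjacent. We will often use the following observation:
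\begin{equation}\label{eq:readoff}
\beta_s(u)-\beta_{s'}(u)=2\qquad\Longleftrightarrow\qquad u=s \mbox{ and } s\perp s'.
\end{equation}

\subsection{Charts and triangles}

Let $k\geq1$, and suppose that a function $\theta_z:\Lambda\to\N_0$ is given for every $z\in B_k(p)$. Let $z$ be a vertex of level $j+1$ with $0\leq j\leq k$. A \emph{frame} of $z$ consists of lower neighbors $x_0,\ldots,x_j$ of $z$ for which there are pairwise orthogonal $v_0,\ldots,v_j\in\Lambda$ with
\[
\theta_{x_0}+\beta_{v_0}=\ldots=\theta_{x_j}+\beta_{v_j}.
\]
This does not involve $\theta_z$, so it makes sense on level $k+1$ as well.

\begin{definition}
The family $\theta$ is a \emph{chart} of radius $k$ if $\theta_p=0$, if $\theta_v=\beta_v$ for $v\in\Lambda$, and if the following conditions hold.
\begin{enumerate}[(C1)]
\item For every vertical edge $(x,z)$ in $B_k(p)$, there is $v\in\Lambda$ with $\theta_z=\theta_x+\beta_v$ and $\theta_x(v)=0$. We call $\ell(x,z):=v$ the \emph{label} of the edge.
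\item For all $z\in B_k(p)$ and $z'\in N_0(z)$, we have $\|\theta_z-\theta_{z'}\|_\infty\leq1$.
\item The map $\theta$ is injective on $N_+(x)$ for $x\in B_{k-1}(p)$, and on $N_-(z)$ for $z\in B_k(p)$.
\item Every $z\in B_k(p)\setminus\{p\}$ is full and has a frame. Every horizontal neighbor of $z$ has a neighbor in every frame of $z$.
\end{enumerate}
\end{definition}

The prescribed values on $B_1(p)$ form a chart of radius one. Our goal is to extend it to all of $G$. The first step is to show that the labels detect adjacency.

\begin{lemma}\label{lem:link}
Let $\theta$ be a chart of radius $k$ and let $(x,z)$ be a vertical edge in $B_k(p)$. Then $t(x,z)=K-2$. Moreover, a vertex $z'\in N_+(x)\setminus\{z\}$ satisfies $\ell(x,z')\sim\ell(x,z)$ if $z'\sim z$, and $\ell(x,z')\perp\ell(x,z)$ otherwise.
\end{lemma}

\begin{proof}
Let $v:=\ell(x,z)$. To each common neighbor $u$ of $x$ and $z$, we assign some $\lambda=\lambda(u)\in\Lambda$.
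\begin{itemize}
\item If $u\in N_+(x)$, let $\lambda:=\ell(x,u)$. Then $u\in N_0(z)$ and $\theta_u-\theta_z=\beta_\lambda-\beta_v$.
\item If $u\in N_-(z)$, let $\lambda:=\ell(u,z)$. Then $u\in N_0(x)$ and $\theta_x-\theta_u=\beta_\lambda-\beta_v$.
\end{itemize}
In both cases, (C3) excludes $\lambda=v$ and (C2) excludes $\lambda\perp v$. So $\lambda\sim v$. By (C1), we have $\theta_x(\lambda)=0$ in the first case and $\theta_x(\lambda)=1$ in the second. Together with (C3), this shows that $u\mapsto\lambda(u)$ is injective. As $v$ has $K-2$ neighbors in $\Lambda$, it follows from \eqref{eq:triangles} that $t(x,z)=K-2$ and that every neighbor of $v$ in $\Lambda$ is attained.

Now let $z'\in N_+(x)\setminus\{z\}$ have label $v'$, so $v'\neq v$. We have seen that $z'\sim z$ implies $v'\sim v$. Conversely, if $v'\sim v$, then $v'=\lambda(u)$ for a common neighbor $u$. Since $\theta_x(v')=0$, we are in the first case, and (C3) gives $z'=u\sim z$.
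\end{proof}

\subsection{Uniqueness of squares}

A chart of radius $k$ already determines the squares reaching up to level $k+1$.

\begin{lemma}\label{lem:squares}
Let $\theta$ be a chart of radius $k$ and let $x\in S_k(p)$.
\begin{enumerate}[(i)]
\item Let $x'\in S_k(p)\setminus B_1(x)$. Then $x$ and $x'$ have at most one common lower neighbor and at most one common upper neighbor. If one of the two exists, so does the other.
\item For $w\in N_-(x)$ and $z\in N_+(x)$, there is exactly one $x'\notin B_1(x)$ with $w\sim x'\sim z$.
\end{enumerate}
\end{lemma}

We call the vertex $x'$ in $(ii)$ the \emph{opposite} of $x$ between $w$ and $z$.

\begin{proof}
By Lemma~\ref{lem:link}, Theorem~\ref{thm:cells}$(ii)$ provides a bijection $\sigma_{wx}$ for every $w\in N_-(x)$.

Suppose $w$ is a common lower neighbor of $x$ and $x'$. The labels $\ell(w,x)$ and $\ell(w,x')$ are orthogonal by Lemma~\ref{lem:link}. By \eqref{eq:readoff}, $\ell(w,x)$ is the only point where $\theta_x-\theta_{x'}$ equals two. This determines $\theta_w$, and hence $w$ by (C3). Moreover, $\sigma_{wx}(x')$ is a common upper neighbor. Conversely, if there is a common upper neighbor, then Theorem~\ref{thm:cells}$(i)$ gives a common lower neighbor.

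Next we prove $(ii)$. The vertex $\sigma_{wx}^{-1}(z)$ shows existence. For uniqueness, fix $z$, and let $E$ be the number of edges between $N_-(x)$ and $N_-(z)\setminus B_1(x)$. Each vertex of the first set meets at least one of these edges, and each vertex of the second set meets at most one, by the previous paragraph. With Theorem~\ref{thm:cells}$(i)$, we obtain
\[
|N_-(x)|\leq E\leq |N_-(z)\setminus B_1(x)|\leq|N_-(x)|.
\]
So each $w\in N_-(x)$ meets exactly one of them.

It remains to show uniqueness of the common upper neighbor in $(i)$. Let $z$ be one, and let $w$ be the common lower neighbor. Then $x'=\sigma_{wx}^{-1}(z)$ by $(ii)$, which determines $z$.
\end{proof}

\subsection{Frames}

The following lemma is the heart of the argument. The triangles over a frame use up all the neighbors allowed by \eqref{eq:budget}, which leaves no room for any others.

\begin{lemma}\label{lem:frames}
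Let $\theta$ be a chart of radius $k$ and let $z\in S_{k+1}(p)$. Then $z$ is full and has a frame. For every frame $x_0,\ldots,x_k$ of $z$, the following hold.
\begin{enumerate}[(i)]
\item For $i\neq j$, the vertices $x_i$ and $x_j$ are distinct and not adjacent. They have a common lower neighbor $w_{ij}$, and $\ell(w_{ij},x_i)=v_j$.
\item We have $t(x_i,z)=K-2$ for all $i$.
\item Every horizontal neighbor of $z$ is adjacent to exactly one $x_i$.
\item Every $y\in N_-(z)$ outside the frame is adjacent to $x_i$, $x_j$ and $w_{ij}$ for some $i\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a frame. Choose $x_0\in N_-(z)$ and a frame $w_1,\ldots,w_k$ of $x_0$. By \eqref{eq:readoff}, the labels $v_i:=\ell(w_i,x_0)$ are pairwise orthogonal. For $1\leq i\leq k$, let $x_i$ be the opposite of $x_0$ between $w_i$ and $z$, and let $u_i:=\ell(w_i,x_i)$. Then
\[
\theta_{x_i}=\theta_{x_0}-\beta_{v_i}+\beta_{u_i}.
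\]
We have $u_i\perp v_i$ by Lemma~\ref{lem:link} and $\theta_{w_i}(u_i)=0$ by (C1), so $\theta_{x_0}(u_i)=0$. Since $\theta_{x_0}\geq\beta_{v_j}$, this gives $u_i\perp v_j$ for all $i,j\geq 1$. Thus for $i\neq j$, the function
\[
\theta_{x_j}-\theta_{x_i}=\beta_{v_i}-\beta_{v_j}+\beta_{u_j}-\beta_{u_i}
\]
equals $2$ at $v_i$ and $-2$ at $v_j$. By (C2), the vertices $x_i$ and $x_j$ are distinct and not adjacent. Both are adjacent to $z$, so they have a common lower neighbor by Lemma~\ref{lem:squares}. Therefore $\theta_{x_j}-\theta_{x_i}=\beta_s-\beta_{s'}$ for some $s,s'\in\Lambda$, and \eqref{eq:readoff} gives $s=v_i$ and $s'=v_j$. Hence all $u_i$ are equal to one vertex $v_0$, and $x_0,\ldots,x_k$ is a frame of $z$.

Now let $x_0,\ldots,x_k$ be any frame of $z$, and write $\Theta:=\theta_{x_i}+\beta_{v_i}$. As $\theta_{x_j}-\theta_{x_i}=\beta_{v_i}-\beta_{v_j}$, statement $(i)$ follows from (C2), Lemma~\ref{lem:squares} and \eqref{eq:readoff}. In particular,
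\[
\theta_{w_{ij}}=\Theta-\beta_{v_i}-\beta_{v_j},
\]
and $(w_{ij})_{j\neq i}$ is a frame of $x_i$.

Suppose $y\in N_-(z)$ is adjacent to $x_i$. By (C4), we have $y\sim w_{ij}$ for some $j\neq i$. For every $r\notin\{i,j\}$, we get
\[
\theta_y(v_r)\geq\theta_{w_{ij}}(v_r)=\Theta(v_r)=\theta_{x_r}(v_r)+2,
\]
so $y\not\sim x_r$ by (C2). Thus a lower neighbor of $z$ has at most two neighbors in the frame. A horizontal neighbor of $z$ has at most one, because $z$ is the only common upper neighbor of two frame vertices. Using \eqref{eq:triangles} and \eqref{eq:budget}, we conclude
\[
(k+1)(K-2)\leq\sum_{i=0}^k t(x_i,z)\leq 2\big(|N_-(z)|-(k+1)\big)+|N_0(z)|\leq(k+1)(K-2).
\]
Equality in the first estimate gives $(ii)$. Equality in the second gives $(iii)$ and $(iv)$. Equality in the third shows that $z$ is full.
\end{proof}

\subsection{Extending a chart}

Every frame of $z$ suggests a value for $\theta_z$. To see that this value fits all lower neighbors of $z$, we need one relation among the functions $\beta_v$.

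\begin{lemma}\label{lem:fourcycle}
If $v,s,w,s'$ is an induced 4-cycle in $\Lambda$, in this cyclic order, then $\beta_v+\beta_w=\beta_s+\beta_{s'}$.
\end{lemma}

\begin{proof}
We apply the previous lemmas to the chart of radius one. By Lemma~\ref{lem:squares}, any two orthogonal $a,b\in\Lambda$ have a unique common upper neighbor $a\vee b$, and every upper neighbor of $a$ is of this form. Moreover, $a$ and $b$ are adjacent to all other vertices of $N_-(a\vee b)$. Note also that $a,b$ is a frame of $a\vee b$.

We claim that
\begin{equation}\label{eq:convex}
u\in\Lambda,\quad a\perp b,\quad a\sim u\sim b\qquad\Longrightarrow\qquad u\sim a\vee b.
\end{equation}
To see this, fix $a\sim u$ in $\Lambda$, and let $n$ be the number of their common neighbors in $\Lambda$. Then $u$ has exactly $K-3-n$ neighbors $b\in\Lambda$ with $b\perp a$. Every common upper neighbor of $a$ and $u$ equals $a\vee b$ for such a $b$. Counting $p$ as well, we get $t(a,u)\leq 1+n+(K-3-n)=K-2$. By \eqref{eq:triangles}, equality holds, and this is \eqref{eq:convex}.

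Let $z:=v\vee w$. By \eqref{eq:convex}, we have $s,s'\in N_-(z)$, so $z=s\vee s'$. We evaluate both sides of the asserted identity at $u\in\Lambda$. If $u\in N_-(z)$, both sides equal two. If $u\notin N_-(z)$, both sides lie in $\{0,1\}$ by \eqref{eq:convex}. By symmetry, it then suffices to show that $u\sim v$ implies $u\sim s$ or $u\sim s'$.

So let $u\sim v$ and $u\notin N_-(z)$, which forces $u\perp w$. By Lemma~\ref{lem:frames} and Theorem~\ref{thm:cells}$(ii)$, the vertex $z':=\sigma_{vz}(u)$ is a horizontal neighbor of $z$ with $z'\sim u$ and $z'\not\sim v$. Applying Lemma~\ref{lem:frames}$(iii)$ to the frames $v,w$ and $s,s'$, we find that $z'\sim w$ and, say, $z'\sim s$. Then $z'=u\vee w$, and $s$ is a further vertex of $N_-(z')$. Hence $u\sim s$.
\end{proof}

\begin{theorem}\label{thm:chart}
Every chart of radius $k\geq1$ extends to a chart of radius $k+1$. In particular, there is a chart defined on all of $V$.
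\end{theorem}

\begin{proof}
For each $z\in S_{k+1}(p)$, we choose a frame $x_0,\ldots,x_k$ and set $\theta_z:=\theta_{x_i}+\beta_{v_i}$. Condition (C4) holds by Lemma~\ref{lem:frames}. We check the other three conditions.

\emph{Condition (C1).} Let $y\in N_-(z)$ lie outside the frame, and take $i,j$ and $w:=w_{ij}$ from Lemma~\ref{lem:frames}$(iv)$. Let $y'$ be the opposite of $y$ between $w$ and $z$. By uniqueness of opposites, $x_i,y,x_j,y'$ is an induced 4-cycle in $N_+(w)$. By Lemma~\ref{lem:link}, the labels
\[
v_j,\quad s:=\ell(w,y),\quad v_i,\quad s':=\ell(w,y')
\]
form an induced 4-cycle in $\Lambda$. Lemma~\ref{lem:fourcycle} now gives
\[
\theta_z=\theta_w+\beta_{v_i}+\beta_{v_j}=\theta_w+\beta_s+\beta_{s'}=\theta_y+\beta_{s'}.
\]
So for every $x\in N_-(z)$, we can write $\theta_z=\theta_x+\beta_{\ell(x,z)}$ with a unique $\ell(x,z)\in\Lambda$.

Next, let $x\in N_-(z)$ and $w\in N_-(x)$ be arbitrary, and let $x'$ be the opposite of $x$ between $w$ and $z$. Then
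\[
\beta_{\ell(x,z)}-\beta_{\ell(x',z)}=\theta_{x'}-\theta_x=\beta_{\ell(w,x')}-\beta_{\ell(w,x)}.
\]
As $\ell(w,x')\perp\ell(w,x)$, we obtain from \eqref{eq:readoff} that
\begin{equation}\label{eq:parallel}
\ell(x,z)=\ell(w,x').
\end{equation}
Both $\theta_w$ and $\beta_{\ell(w,x)}$ vanish at this label, and so does their sum $\theta_x$. This proves (C1).

\emph{Condition (C3).} Fix $x\in S_k(p)$ and $w\in N_-(x)$. For $z\in N_+(x)$, the value $\theta_z$ determines $\ell(x,z)$. By \eqref{eq:parallel} and injectivity on $N_+(w)$, this determines the opposite $x'$, and then $z$ by Lemma~\ref{lem:squares}. So $\theta$ is injective on $N_+(x)$. Two distinct lower neighbors of a vertex $z\in S_{k+1}(p)$ have a common lower neighbor. This follows from (C4) if they are adjacent, and from Lemma~\ref{lem:squares} if they are not. Hence $\theta$ separates them by (C3) for radius $k$.

\emph{Condition (C2).} Let $z\in S_{k+1}(p)$ and $z'\in N_0(z)$. By Lemma~\ref{lem:frames}$(iii)$, we can number the chosen frame of $z$ so that $z'\sim x_0$ and $z'\not\sim x_1$. With $v':=\ell(x_0,z')$, we have
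\[
\theta_{z'}-\theta_z=\beta_{v'}-\beta_{v_0}.
\]
By Lemma~\ref{lem:frames}$(ii)$ and Theorem~\ref{thm:cells}$(ii)$, the vertex $u:=\sigma_{x_1z}^{-1}(z')$ lies in $N_0(x_1)\cap N_-(z')$. Since $\theta_{x_0}(v_0)=0$ and $\theta_{x_1}(v_0)=2$, we get
\[
\beta_{v'}(v_0)=\theta_{z'}(v_0)\geq\theta_u(v_0)\geq\theta_{x_1}(v_0)-1=1.
\]
Thus $d(v',v_0)\leq1$, and therefore $\|\beta_{v'}-\beta_{v_0}\|_\infty\leq1$.
\end{proof}

\section{Rigidity}

\subsection{Maximal mean distance}\label{sec:mean}

With a global chart at hand, we can move the pole to its neighbors.

\begin{theorem}\label{thm:poles}
Suppose $G$ has a pole. Then $m\equiv1$, the graph is $D$-regular, and every vertex is a pole.
\end{theorem}

\begin{proof}
Let $p$ be a pole and let $\theta$ be a chart on $V$. By (C4), all vertices are full, which gives the first two claims.

For $v\in\Lambda$, consider the function $z\mapsto f(z)+1-\theta_z(v)$. It changes by at most one along vertical edges by (C1), and along horizontal edges by (C2). It vanishes at $v$. Therefore,
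\begin{equation}\label{eq:distance}
d(v,z)\geq f(z)+1-\theta_z(v)\qquad\mbox{for all }z\in V.
\end{equation}
By (C1), $\theta_z$ is a sum of $f(z)$ functions of the form $\beta_u$, so $\sum_{v\in\Lambda}\theta_z(v)=Kf(z)$. We sum \eqref{eq:distance} over the $D$ vertices of $\Lambda$ and average over $z$ to obtain
\[
\sum_{v\in\Lambda}\mu(v)\geq(D-K)\mu(p)+D=D\cdot\frac DK.
\]
Each summand is at most $D/K$ by Lemma~\ref{lem:comparison}. So every neighbor of a pole is a pole, and the last claim follows as $G$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introMean}]
Theorem~\ref{thm:poles} gives $(i)\Rightarrow(ii)$, and the converse is trivial. The main theorem of \cite{Reflective} states that, for $m\equiv1$ and $\kappa\geq K>0$, the effective diameter $|V|^{-2}\sum_{x,y}d(x,y)$ equals $D/K$ exactly for the graphs in $(iii)$. By Lemma~\ref{lem:comparison}, this equality means that $\mu\equiv D/K$. Hence $(ii)\Rightarrow(iii)\Rightarrow(i)$.
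\end{proof}

\subsection{Maximal diameter}\label{sec:diameter}

If the diameter is maximal, the chart also tells us where the antipodes are.

\begin{theorem}\label{thm:selfcentered}
Suppose $d(p,q)=2D/K$ and $m(p)=1$ for some $p,q\in V$. Then $m\equiv1$, and $G$ is $D$-regular and self-centered.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:comparison}, we have $d(p,q)=\diam(G)$, and $p$ is a pole. So $m\equiv1$ and $G$ is $D$-regular by Theorem~\ref{thm:poles}. Let $\theta$ be a chart on $V$ around $p$. Since $\Delta f(q)=-D$, the vertex $q$ has $D$ lower neighbors. The edges from these to $q$ have distinct labels by (C3). As $|\Lambda|=D$, every $v\in\Lambda$ equals $\ell(x,q)$ for some $x\in N_-(q)$. Then $\theta_x(v)=0$, and \eqref{eq:distance} gives
\[
d(v,x)\geq f(x)+1=\diam(G).
\]
So the property of having a vertex at distance $\diam(G)$ passes from $p$ to all of its neighbors. By connectedness, every vertex has it.
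\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introDiam}]
Theorem~\ref{thm:selfcentered} gives $(i)\Rightarrow(ii)$, and the converse is trivial. The main theorem of \cite{CKKLMP} states that the self-centered regular Bonnet--Myers sharp graphs are exactly the Cartesian products of graphs from the table whose factors all have the same ratio of degree to diameter. This ratio is $K/2$, so $(ii)\Leftrightarrow(iii)$.
\end{proof}

The vertex weight lets us separate the graphs of Theorem~\ref{thm:introDiam} from the irregular examples in \cite{CS,LiLu} by looking at a single degree.

\begin{corollary}\label{cor:LLY}
Let $G$ be a finite connected graph with Lin--Lu--Yau curvature at least $2/\diam(G)$, and let $d(p,q)=\diam(G)$. If $p$ has maximal degree, then $G$ is regular and is one of the graphs in Theorem~\ref{thm:introDiam}.
\end{corollary}

\begin{proof}
Let $m:=\deg/\deg(p)$. Then $D=\deg(p)$, and $\kappa$ is $D$ times the Lin--Lu--Yau curvature by \cite[Theorem~2.1]{MW}. Theorem~\ref{thm:selfcentered} applies with $K=2D/\diam(G)$ and gives $m\equiv1$. Now use Theorem~\ref{thm:introDiam}.
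\end{proof}

\subsection{Consequences for Forman curvature}

Let $m\equiv1$. For a weighted cell complex with 1-skeleton $G$ and Hodge Laplacian $H$, the Forman curvature of an edge $e$ in the sense of \cite{JM} is
\[
F(e)=H(e,e)-\sum_{e'\neq e}|H(e,e')|.
\]
It satisfies $F\leq\kappa$ by \cite[Corollary~6.1]{JM}. The example in \cite[Section~6.3]{JM} shows that, in general, no single complex achieves $\min F=\min\kappa$. In the extremal case, one complex does. In particular, Theorem~\ref{thm:introDiam} also describes the graphs attaining the bound $\diam(G)\leq 2D/\min F$ from \cite{JM}.

\begin{corollary}\label{cor:Forman}
Let $G$ be a finite connected graph with $m\equiv1$ and maximal degree $D\geq1$, with no assumption on its curvature. Let $p\in V$ and $K:=D/\mu(p)$. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $\kappa\geq K$ on all edges.
\item Some weighted cell complex with 1-skeleton $G$ has $F\geq K$ on all edges.
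\item The complex whose 2-cells are the triangles and induced 4-cycles of $G$, all with weight one, has $F=K$ on all edges.
\end{enumerate}
\end{corollary}

\begin{proof}
Only $(i)\Rightarrow(iii)$ needs an argument. Under $(i)$, every vertex is a pole by Theorem~\ref{thm:poles}. So each edge lies in $K-2$ triangles, and by Lemma~\ref{lem:squares} with $k=1$, each induced path of length two lies in exactly one induced 4-cycle. Hence two edges $e\neq e'$ with a common vertex lie in exactly one 2-cell. The contributions of the vertex and of the cell cancel, giving $H(e,e')=0$. For disjoint edges, $|H(e,e')|$ is one if they are opposite in an induced 4-cycle, and zero otherwise. If $e$ lies in $n$ induced 4-cycles, then $H(e,e)=2+(K-2)+n$, and thus $F(e)=K$.
\end{proof}

\subsection{Examples}

We close with three examples showing that the hypotheses of Theorem~\ref{thm:selfcentered} are needed. None of the graphs is self-centered.

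First, the pole must have maximal weight. Take the path $p\sim v\sim q$ with $m(v)=1$ and $m(p)=m(q)=\frac12$. Then $D=2$ and $\kappa=2$ on both edges, so $d(p,q)=2D/K$ with $K=2$.

Second, $D$ must bound the degrees of all vertices. On the same path with $m\equiv1$, we have $\kappa=1$. So the path attains the two-point bound $d(p,q)\leq(\deg(p)+\deg(q))/K$ from \cite{MW}.

Third, the edges must have equal weight. Take a triangle $v,v',v''$ with edge weights one, join two further vertices $p$ and $q$ to all three corners by edges of weight two, and let $m\equiv1$. Every vertex has weighted degree $D=6$. If $\varphi$ is 1-Lipschitz with $\varphi(p)=0$ and $\varphi(v)=1$, then the weighted Laplacian satisfies
\[
\Delta\varphi(p)-\Delta\varphi(v)=8+\varphi(v')+\varphi(v'')-2\varphi(q)\geq6.
\]
If $\varphi(v')-\varphi(v)=1$, then $\Delta\varphi(v)-\Delta\varphi(v')=7$. By symmetry, $\kappa\geq K=6$ on all edges, and again $d(p,q)=2=2D/K$.

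\end{document}
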